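\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of global existence for the advective KSE]{A short proof of global existence for the two-dimensional Kuramoto--Sivashinsky equation with advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Mazzucato proved that the Kuramoto--Sivashinsky equation on the two-dimensional torus has a global solution for large data in $L^2$ when it is advected by an incompressible flow with small enough dissipation time. We derive their theorem from a single contraction argument in the energy space, whose constants do not depend on the flow. The fixed point stays close to the solution of the linear advection-hyperdiffusion equation. This one fact gives global existence, exponential decay of the mean-free part, and a bound on the mean. The proof allows velocity fields that are only square integrable in space, and it needs a weaker condition on the dissipation time.
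\end{abstract}

\maketitle

\section{Introduction}

The Kuramoto--Sivashinsky equation (KSE) describes the unstable motion of flame fronts. This note concerns its scalar form on the torus $\TT^2=[0,L_1]\times[0,L_2]$, with transport by a prescribed divergence-free field $\bv$:
\begin{equation}\label{e:aks}
 \partial_t\phi+\bv\cdot\nabla\phi+\Delta^2\phi+\Delta\phi+\tfrac12|\nabla\phi|^2=0 .
\end{equation}
Long waves are linearly unstable on a large torus, and the nonlinearity does not drop out of the energy balance. For $\bv=0$, global existence is known for small data when there are no growing modes or very few \cite{AM19,AM21}. The general problem is largely open (see \cite{AMM26}).

A suitable flow changes the picture. Let $\tau^*$ be the dissipation time of $\bv$, that is, the time needed by $\partial_t+\bv\cdot\nabla+\Delta^2$ to halve the $L^2$ norm of mean-free data. The main theorem of Feng and Mazzucato \cite[Section 2.2]{FM22} states that if $\tau^*$ is small in terms of the data, then the mild solution of \eqref{e:aks} is global and bounded in $L^2$, and its mean-free part $\psi$ decays exponentially at a prescribed rate. They first construct local solutions, on an interval that shrinks as $\bv$ grows, and prove a continuation criterion and an energy identity for them. They then bound the doubling time of $\norm{\psi}_{L^2}$ and obtain decay by two different arguments, according to whether $\int\norm{\Delta\psi}_{L^2}^2\,dt$ is large or small. A last estimate controls the mean. The division into two cases is also the method of Iyer, Xu, and Zlato\v{s} \cite{IXZ21} for a general class of parabolic equations, and of \cite{FFIT20} for the Cahn--Hilliard equation; it has its roots in \cite{CKRZ08,KX16}. Shear and helical flows are treated by bootstrap arguments in \cite{CZDFM21,FSW}. A survey is given in \cite{MFN}.

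Here we replace these steps with one. The drift does not appear in the energy estimate for $\partial_t+\bv\cdot\nabla+\Delta^2$. If we solve \eqref{e:aks} by iteration around this operator in the energy space, we therefore obtain an existence time that is the same for every flow. During that time the solution differs from the linear one by at most a quarter of the initial size of $\psi$. If the linear solution is halved meanwhile, then $\psi$ shrinks by the factor $\frac12+\frac14$, and we can start again. The same error bound controls the drift of the mean. No continuation criterion, doubling time, or case distinction is needed. For data of large size $B$, the argument requires $\tau^*\lesssim B^{-4}$, compared with $\tau^*\lesssim B^{-5}$ in \cite{FM22}. It also applies to $\bv\in L^\infty_tL^2_x$ in place of $\bv\in L^\infty_tW^{1,\infty}_x$.

The ingredients are not new. Perturbing around the equation with drift, and iterating over multiples of $\tau^*$, come from \cite{IXZ21,FM22}. The idea that a nonlinear solution follows a passive scalar for a short time is used for the Keller--Segel model by Kiselev and Xu \cite{KX16} and by He, Tadmor, and Zlato\v{s} \cite{HTZ}. The contraction is of the classical Fujita--Kato type \cite{FK64}. Our contribution is to arrange it so that existence and the comparison with the linear flow come from the same estimate. Apart from elementary inequalities, we use only the Sobolev embedding and Lions' theorem on linear parabolic equations.

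We write $\norm{\cdot}$ for the norm of $L^2=L^2(\TT^2)$. The average of $f$ is $\bar f$, viewed as a constant function, and $\PP f=f-\bar f$. Section \ref{s:local} contains the contraction argument and identifies its fixed point with the mild solution. Section \ref{s:global} contains the iteration. The separate small-data result for $\bv=0$ in \cite[Section 3]{FM22} is not discussed.

\section{The KSE with advection}

The periods $L_1,L_2$ are arbitrary, and $\bv\in L^\infty((0,\infty);L^2)$ is divergence free in the sense of distributions. We set
\[
 \cL=\Delta^2+\Delta,\qquad G(\phi)=\tfrac12|\nabla\phi|^2+\bv\cdot\nabla\phi .
\]
The energy space on an interval $I=[s,s+T]$ is the Banach space
\[
 E=C(I;L^2)\cap L^2(I;H^2),\qquad
 \norm{u}_E=\max\Big(\sup_{t\in I}\norm{u(t)},\ \norm{\Delta u}_{L^2(I;L^2)}\Big).
\]

\begin{definition}
A \emph{mild solution} of \eqref{e:aks} on $I$ is a function $\phi\in C(I;L^2)\cap L^2(I;H^1)$ such that
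\begin{equation}\label{e:mild}
 \phi(t)=e^{-(t-s)\cL}\phi(s)-\int_s^te^{-(t-r)\cL}G(\phi)(r)\,dr,\qquad t\in I,
\end{equation}
with a Bochner integral in $L^2$. A \emph{weak solution} is a function $\phi\in E\cap H^1(I;H^{-2})$ that satisfies \eqref{e:aks} in $H^{-2}$ at almost every time. A solution on $[s,\infty)$ is one on $[s,s+T]$ for every $T$.
\end{definition}

These are the mild solutions of \cite{FM22}. The condition $\phi\in L^2(I;H^1)$ is implicit there, because $e^{-(t-r)\cL}|\nabla\phi(r)|^2$ is required to be integrable in $r$ and its average is $\norm{\nabla\phi(r)}^2/(L_1L_2)$.

We recall Lions' theorem (\cite[Chapter 3]{LM72}; see also \cite[Theorem 10.9]{Bre11}). Let $V\subset H\subset V'$ be a Gelfand triple of separable real Hilbert spaces. Let $A(t):V\to V'$ be uniformly bounded and weakly measurable in $t$, with $\langle A(t)u,u\rangle+\norm{u}_H^2\ge\alpha\norm{u}_V^2$ for some $\alpha>0$. Then, for $f\in H$ and $F\in L^2(I;V')$, the problem $u'+Au=F$, $u(s)=f$ has a unique solution in $L^2(I;V)\cap H^1(I;V')$. This solution lies in $C(I;H)$ and satisfies $\frac{d}{dt}\norm{u}_H^2=2\langle u',u\rangle$.

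Take $V=H^2$, $H=L^2$, and $A=\Delta^2+\bv\cdot\nabla$. The operator is bounded because $L^1\subset H^{-2}$, and $\langle Au,u\rangle=\norm{\Delta u}^2$ because $\int\bv\cdot\nabla(u^2)\,dx=0$. Thus
\begin{equation}\label{e:lin}
 \partial_tu+\bv\cdot\nabla u+\Delta^2u=F,\qquad u(s)=f,
\end{equation}
has a unique solution $u\in E\cap H^1(I;H^{-2})$ for $f\in L^2$ and $F\in L^2(I;H^{-2})$, and
\[
 \norm{u(t)}^2+2\int_s^t\norm{\Delta u}^2\,dr=\norm{f}^2+2\int_s^t\langle F,u\rangle\,dr .
\]
If also $F\in L^1(I;L^2)$, we get $\norm{u}_E^2\le\norm{f}^2+2\norm{F}_{L^1(I;L^2)}\norm{u}_E$, so that
\begin{equation}\label{e:energy}
 \norm{u}_E\le\norm{f}+2\norm{F}_{L^1(I;L^2)} .
\end{equation}
When $F=0$ we write $u(t)=\cS_{s,t}f$. The operator $\cS_{s,t}$ fixes constants and does not increase the $L^2$ norm. It preserves averages, as one sees by testing \eqref{e:lin} with $1$.

\subsection{Short-time existence, uniformly in the flow}\label{s:local}

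The following theorem is the only nonlinear estimate needed for the global bounds.

\begin{theorem}\label{t:local}
There is a constant $c=c(L_1,L_2)>0$, independent of $\bv$, with the following property. Let $s\ge0$, $f\in L^2$, $b=\norm{\PP f}$, and $0<T\le c/(1+b^4)$. Then \eqref{e:aks} has a weak solution on $I=[s,s+T]$ with $\phi(s)=f$, and
\begin{equation}\label{e:close}
 \norm{\phi(t)-\cS_{s,t}f}\le b/4,\qquad t\in I .
\end{equation}
\end{theorem}

\begin{proof}
Both \eqref{e:aks} and \eqref{e:lin} are invariant under adding constants, so we may assume that $\bar f=0$ and $\norm{f}=b$. The embedding $H^{1/2}\subset L^4$ and interpolation give a constant $K=K(L_1,L_2)$ with
\[
 \norm{\nabla u}_{L^4}^2\le K\norm{(-\Delta)^{3/4}u}^2\le K\norm{u}^{1/2}\norm{\Delta u}^{3/2}.
\]
By H\"older's inequality in time,
\begin{equation}\label{e:L4}
 \norm{\nabla u}_{L^2(I;L^4)}^2\le KT^{1/4}\norm{u}_E^2 .
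\end{equation}
We choose $c=\min\big(2^{-10},(64K)^{-4}\big)$, so that $T^{1/2}+2KbT^{1/4}\le\frac1{16}$.

For $u\in E$, let $N(u)=\Delta u+\frac12|\nabla u|^2$. Since $\norm{\nabla u}^2\le\norm{u}\norm{\Delta u}$, we have $N(u)\in L^2(I;L^1)\subset L^2(I;H^{-2})$. Hence we can define $\Phi(u)$ as the solution of \eqref{e:lin} with $F=-N(u)$. Now
\[
 N(u)-N(w)=\Delta(u-w)+\tfrac12\nabla(u+w)\cdot\nabla(u-w).
\]
If $\norm{u}_E,\norm{w}_E\le2b$, then \eqref{e:energy} and \eqref{e:L4} give
\begin{align*}
 \norm{\Phi(u)-\Phi(w)}_E&\le2\norm{N(u)-N(w)}_{L^1(I;L^2)}\\
 &\le2\big(T^{1/2}+2KbT^{1/4}\big)\norm{u-w}_E\le\tfrac18\norm{u-w}_E .
\end{align*}
In particular $\norm{\Phi(u)-\Phi(0)}_E\le b/4$, while $\Phi(0)=\cS_{s,\cdot}f$ has norm at most $b$. So $\Phi$ is a contraction of the closed ball of radius $2b$ in $E$ into itself. Its fixed point is a weak solution and satisfies \eqref{e:close}.
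\end{proof}

To state the conclusions for mild solutions, we check that the solution just found is the only one. Here the constants are allowed to depend on $\bv$.

\begin{proposition}\label{p:mild}
Every weak solution is a mild solution. Two mild solutions on $I$ with the same initial value coincide.
\end{proposition}

\begin{proof}
We may take $I=[0,T]$. Constants $C$ in this proof may depend on $T$ and on the solutions. We use the standard smoothing bound (cf.\ \cite{AM19,FM22})
\begin{equation}\label{e:smooth}
 \norm{e^{-t\cL}f}_{H^m}\le Ct^{-(m+1)/4}\norm{f}_{L^1},\qquad m\ge0,\quad 0<t\le T.
\end{equation}
Indeed, $2(|k|^4-|k|^2)\ge|k|^4-1$. By Plancherel's identity, the square of the left side is therefore at most $C\norm{f}_{L^1}^2\sum_k(1+|k|^2)^me^{-t|k|^4}$. The sum, taken over the dual lattice of $\TT^2$, is $O(t^{-(m+1)/2})$.

If $\phi$ is a weak solution, then $G(\phi)\in L^2(I;L^1)$, so the integral in \eqref{e:mild} converges in $L^2$ by \eqref{e:smooth} with $m=0$. The Fourier coefficients of $\phi$ solve $\hat\phi_k'+(|k|^4-|k|^2)\hat\phi_k=-\widehat{G(\phi)}_k$. Integrating these equations gives \eqref{e:mild}.

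If $\phi$ is a mild solution, then $G(\phi)\in L^1(I;L^1)$. Since $t^{-7/8}$ is integrable, \eqref{e:mild} and \eqref{e:smooth} with $m=5/2$ show that $\phi\in L^1(I;H^{5/2})$. The inequality $\norm{\phi}_{H^1}^{5/2}\le\norm{\phi}^{3/2}\norm{\phi}_{H^{5/2}}$ then gives $\phi\in L^{5/2}(I;H^1)$. Thus, for two mild solutions with the same initial value, the functions
\[
 g=\norm{\nabla(\phi_1-\phi_2)},\qquad h=\norm{\nabla\phi_1}+\norm{\nabla\phi_2}+\norm{\bv}
\]
belong to $L^{5/2}(I)$. By \eqref{e:smooth} with $m=1$,
\[
 g(t)\le C\int_0^t(t-r)^{-1/2}h(r)g(r)\,dr .
\]
Multiply by $e^{-\lambda t}$ and apply the inequalities of Young and H\"older:
\[
 \norm{e^{-\lambda t}g}_{L^{5/2}(I)}\le C\,\norm{t^{-1/2}e^{-\lambda t}}_{L^{5/3}(I)}\,\norm{h}_{L^{5/2}(I)}\,\norm{e^{-\lambda t}g}_{L^{5/2}(I)} .
\]
The $L^{5/3}$ norm tends to $0$ as $\lambda\to\infty$, so $g=0$ almost everywhere. Hence $G(\phi_1)=G(\phi_2)$, and $\phi_1=\phi_2$ by \eqref{e:mild}.
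\end{proof}

\subsection{Global existence for flows with small dissipation time}\label{s:global}

\begin{definition}
The \emph{dissipation time} of $\bv$ is
\[
 \tau^*=\inf\big\{t\ge0:\ \norm{\cS_{s,s+t}f}\le\tfrac12\norm{f}\ \text{ for all $s\ge0$ and all mean-free $f\in L^2$}\big\}.
\]
\end{definition}

A finite infimum is attained, because $\cS_{s,s+t}f$ is continuous in $t$. In particular $\tau^*>0$. Flows with arbitrarily small $\tau^*$ can be obtained from mixing flows \cite{FFIT20} and from cellular flows \cite{FX}.

We can now prove the main result. We write $\psi=\PP\phi$, and $c$ is the constant of Theorem \ref{t:local}.

\begin{theorem}\label{t:global}
Let $t_0\ge0$, $\phi_0\in L^2$, and $B=\norm{\PP\phi_0}$. Assume that
\begin{equation}\label{e:hyp}
 \tau^*\le\frac{c}{1+B^4}.
\end{equation}
Then \eqref{e:aks} has a unique mild solution on $[t_0,\infty)$ with $\phi(t_0)=\phi_0$. It is a weak solution, and for all $t\ge t_0$,
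\begin{equation}\label{e:bounds}
 \norm{\psi(t)}\le\tfrac53\,e^{-(t-t_0)/(4\tau^*)}B,\qquad \norm{\bar\phi(t)-\bar\phi_0}\le B .
\end{equation}
In particular, $\norm{\phi(t)}\le4\norm{\phi_0}$.
\end{theorem}

\begin{proof}
Let $t_n=t_0+n\tau^*$. Suppose that $\phi$ has been constructed up to time $t_n$ and that $b_n:=\norm{\psi(t_n)}\le(3/4)^nB$, as is the case for $n=0$. By \eqref{e:hyp}, Theorem \ref{t:local} extends $\phi$ as a weak solution to $[t_n,t_{n+1}]$. On this interval
\[
 \phi(t)=\bar\phi(t_n)+\cS_{t_n,t}\psi(t_n)+\rho(t),\qquad\norm{\rho(t)}\le b_n/4 .
\]
The middle term is mean free. Its norm is at most $b_n$ throughout the interval, and at most $b_n/2$ at $t=t_{n+1}$. Projecting onto mean-free functions and onto constants, we find
\[
 b_{n+1}\le\tfrac34b_n,\qquad\norm{\psi(t)}\le\tfrac54b_n,\qquad\norm{\bar\phi(t)-\bar\phi(t_n)}\le\tfrac14b_n .
\]
The first inequality closes the induction, so $\phi$ is global. The second gives the decay in \eqref{e:bounds}, since $\frac54(\frac34)^n=\frac53(\frac34)^{n+1}$ and $\frac34<e^{-1/4}$. The third gives the bound on the mean, since $\frac14\sum_nb_n\le B$. By Proposition \ref{p:mild}, $\phi$ is the unique mild solution.
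\end{proof}

The theorem of Feng and Mazzucato is a special case. Their hypothesis involves the times
\[
 T_0(B)=\int_{B^2}^{4B^2}\frac{dy}{Cy+Cy^3},\qquad
 T_1(B)=\frac1{4C(MB+M^{1/2})},
\]
where $M=2\mu+4C+64CB^4$. The constant $C=C(L_1,L_2)$ is an unspecified one, required only to be large enough for two upper bounds on the nonlinearity. We take $C\ge c^{-1}\log4$.

\begin{corollary}[{\cite[Section 2.2]{FM22}}]
Let $\mu>0$, let $\phi$ be a mild solution of \eqref{e:aks} on $[0,T]$, and let $B=\norm{\psi(t_0)}>0$ for some $t_0\in[0,T]$. If
\[
 \tau^*\le\min\Big(T_0(B),\,T_1(B),\,\frac1{4\mu}\Big),
\]
then $\phi$ extends to a mild solution on $[0,\infty)$ that is bounded in $L^2$, and
\[
 \norm{\psi(t_0+t)}\le\tfrac53\,e^{-\mu t}\norm{\psi(t_0)},\qquad t\ge0 .
\]
\end{corollary}

\begin{proof}
We have $T_0(B)\le\log4/\big(C(1+B^4)\big)$, so \eqref{e:hyp} holds. By the semigroup property, mild solutions can be restricted to subintervals and joined at a common endpoint. By Proposition \ref{p:mild}, the solution of Theorem \ref{t:global} with data $\phi(t_0)$ agrees with $\phi$ on $[t_0,T]$, and so it extends $\phi$. The bounds follow from \eqref{e:bounds} and $\mu\le1/(4\tau^*)$.
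\end{proof}

In \cite{FM22} the decay is stated for mild solutions $\psi$ of the projected equation. This is equivalent, since the mean is recovered from $\frac{d}{dt}\bar\phi=-\norm{\nabla\psi}^2/(2L_1L_2)$. We did not use the condition $\tau^*\le T_1(B)$, which forces $\tau^*\le(256C^2B^5)^{-1}$.

\begin{remark}
The local solutions of \cite{FM22} are built in the class where $t^{1/4}\norm{\nabla\phi(t)}$ is bounded. We have not needed this class, but every weak solution on $[0,T]$ belongs to it. To see this, note that $y=\norm{\nabla\phi}$ lies in $L^4(0,T)$, because $y^2\le\norm{\phi}\norm{\Delta\phi}$. Plancherel's identity for the first term of \eqref{e:mild} and \eqref{e:smooth} for the second give
\[
 y(t)\le Ct^{-1/4}+C\int_0^t(t-r)^{-1/2}\big(1+y(r)^2\big)\,dr ,
\]
with $C$ depending on $\phi$, $\bv$, and $T$. The integral lies in $L^{3/2}*L^2\subset L^6$, so $1+y^2\le Ct^{-1/2}+z$ with $z\in L^3(0,T)$. Substituting this back shows that the integral is bounded.
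\end{remark}

\end{document}
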